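\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Optimal Robustness of Weighted Completion Time Scheduling\\
with Predicted Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study total weighted completion time when each processing time \(p_j\) is
known only through a prediction \(\mu_j\) with \(\mu_j\le p_j\le\alpha\mu_j\).
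Ayalon and Cohen showed that the best ratio of a deterministic, nonpreemptive
algorithm on identical machines is \(\sqrt\alpha\). We determine what happens
when each of these three restrictions is lifted.

With randomization, the optimal ratio is an explicit function \(R(\alpha)\),
the same for every number of machines, and \(R(\alpha)\sim(2/\pi)\sqrt\alpha\).
It can be approached within any fixed factor \(1+\varepsilon\) in polynomial
time.

With preemption, the optimal deterministic ratio is exactly
\(\min\{\sqrt\alpha,2\}\). Thus preemption is of no use for \(\alpha\le4\),
and predictions are of no use for \(\alpha\ge4\). The optimal randomized
preemptive ratio equals \(R(\alpha)\) for \(\alpha\le2\), and it is within
\(O(\alpha^{-2}\ln^2\alpha)\) of \(2\) for large \(\alpha\).

On unrelated machines, and on one machine with precedence constraints, the
optimal deterministic nonpreemptive ratio is still exactly \(\sqrt\alpha\).

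The upper bounds come from the square root of the optimal cost, viewed as a
function of the job set. We show that it is subadditive in all these models
and fractionally subadditive on identical machines.
\end{abstract}

\section{Introduction}

Minimizing total weighted completion time is a basic problem of machine
scheduling. A batch of \(n\) jobs is ready at time zero. Job \(j\) needs
\(p_j>0\) units of processing and has weight \(w_j>0\). A schedule that
completes it at time \(C_j\) costs
\[
  \sum_j w_jC_j .
\]
Full knowledge of the processing times and total ignorance of them are both
well understood. A scheduler with a runtime predictor is in neither situation.
What is the best guarantee that predictions of a given accuracy can support?

\paragraph*{Classical benchmarks.}
If the processing times are known, Smith's rule, which sequences by
nonincreasing \(w_j/p_j\), is optimal on one machine~\cite{smith}, and
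identical machines admit a polynomial-time approximation scheme
(PTAS)~\cite{sw}. If they are unknown and preemption is allowed, weighted round
robin is \(2\)-competitive on one machine~\cite{kc} and on identical
machines~\cite{bbem}. No algorithm does better, even with
randomization~\cite{mpt}.

\paragraph*{Prediction model.}
We use the model of Ayalon and Cohen~\cite{ac}. The algorithm is given the
weights, a \emph{distortion} \(\alpha\ge1\), and nominal times \(\mu_j>0\) such
that
\[
  \mu_j\le p_j\le\alpha\mu_j\qquad\text{for all }j .
\]
It learns \(p_j\) when job \(j\) completes. Let \(\opt(p)\) be the least cost
achievable with advance knowledge of \(p\). An algorithm is
\emph{\(\rho\)-robust} if its expected cost is at most \(\rho\,\opt(p)\) on all
inputs, where \(p\) is fixed before any random choices are made. The
\emph{optimal robustness} of a class of algorithms is the infimum of such
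\(\rho\) over the class. Algorithms may idle and may react to everything they
observe. A \emph{plan} is a much more restricted object: it fixes an assignment
and an order on each machine, and is executed without idling.

Unless stated otherwise, there are \(m\) identical machines. A preemptive
algorithm may run jobs at any rates in \([0,1]\) that sum to at most \(m\).
Preemption does not reduce \(\opt(p)\) on identical machines~\cite{mcn}.

\paragraph*{Our main results.}
Ayalon and Cohen proved that, for every \(m\), deterministic nonpreemptive
algorithms have optimal robustness \(\sqrt\alpha\). Our first theorem solves
the randomized problem.

\begin{theorem}[Randomized main theorem]\label{thm:rand}
For every \(m\ge1\) and \(\alpha\ge1\), the optimal robustness of randomized
nonpreemptive algorithms on \(m\) identical machines is
\begin{equation}\label{eq:R}
  R(\alpha)=\frac{1+\alpha+2\sqrt\alpha\cos\omega}
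                 {1+\sin\omega+\sqrt\alpha\,(\omega+\cos\omega)},
\end{equation}
where \(\omega\) is the unique solution in \((0,\pi/2)\) of
\begin{equation}\label{eq:omega}
  (1+\alpha)(1-\sin\omega)=2\sqrt\alpha\,(\omega-\cos\omega).
\end{equation}
A random plan attains this value. For every fixed \(\varepsilon>0\), a
\((1+\varepsilon)R(\alpha)\)-robust random plan can be computed in polynomial
time, with \(m\) and \(\alpha\) part of the input.
\end{theorem}

We have \(R(1)=1\) and \(R(\alpha)/\sqrt\alpha\to2/\pi\) as
\(\alpha\to\infty\). Table~\ref{tab:values} lists some values.

Most work on completion times with predictions allows preemption. A preemptive
algorithm can follow the predictions or ignore them and run round robin, and
one might expect a combination to beat both. For deterministic algorithms, no
combination does.

\begin{theorem}[Preemptive theorem]\label{thm:pmtn}
Fix \(m\ge1\).
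\begin{enumerate}
\item For every \(\alpha\ge1\), the optimal robustness of deterministic
preemptive algorithms is \(\min\{\sqrt\alpha,2\}\).
\item The optimal robustness of randomized preemptive algorithms is
\(R(\alpha)\) for \(1\le\alpha\le2\). As \(\alpha\to\infty\), it lies between
\(2-O(\alpha^{-2}\ln^2\alpha)\) and \(2\).
\end{enumerate}
\end{theorem}

In particular, knowing every processing time up to a factor of two in either
direction gives a deterministic preemptive algorithm no better worst-case ratio
than knowing nothing. The lower bounds in both theorems use unit weights. We do
not determine the exact randomized preemptive ratio for \(\alpha>2\).

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline
distortion \(\alpha\) & 1 & 2 & 4 & 16 & 100\\
\hline
deterministic, nonpreemptive~\cite{ac} & 1 & 1.414 & 2 & 4 & 10\\
randomized, nonpreemptive (Theorem~\ref{thm:rand}) & 1 & 1.226 & 1.554 & 2.715 & 6.353\\
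deterministic, preemptive (Theorem~\ref{thm:pmtn}) & 1 & 1.414 & 2 & 2 & 2\\
\hline
\end{tabular}
\caption{Optimal robustness on any fixed number of identical machines, rounded
to three decimals.}
\label{tab:values}
\end{table}

The third theorem concerns more general environments. On \emph{unrelated
machines}, job \(j\) takes time \(c_{ij}p_j\) on machine \(i\), where the
factors \(c_{ij}\in(0,\infty]\) are known. The error has to be attached to the
job: if it could vary with the machine, one job on two machines would force a
deterministic ratio of \(\alpha\).

\begin{theorem}[Square-root law]\label{thm:sqrt}
On unrelated machines, and on one machine with known precedence constraints,
every plan that is optimal for the nominal times is \(\sqrt\alpha\)-robust for
all \(\alpha\ge1\) simultaneously. No deterministic nonpreemptive algorithm has
a better guarantee in either model.
\end{theorem}

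Both nominal problems are NP-hard. Proposition~\ref{prop:poly} obtains
robustness \(O(\sqrt\alpha)\) for both in polynomial time, without using
\(\alpha\).

\subsection{Our techniques}

\paragraph*{The square root of the optimum.}
Fix reference processing times, and let \(F(B)\) be the optimal cost when the
jobs outside \(B\) take no time. Underestimating the jobs in \(B\) hurts a plan
that runs them early, but it also makes the optimum pay a multiple of \(F(B)\).
The balance between these effects is controlled by \(\sqrt F\). Any two plans
can be merged by interleaving them in order of remaining weight. This makes
\(\sqrt F\) subadditive and yields Theorem~\ref{thm:sqrt}.

\paragraph*{Cost shares on identical machines.}
The randomized bound needs more: a probability vector \(\sigma\) on the jobs
with \(F(B)\ge\sigma(B)^2F([n])\) for all \(B\). In other words, \(\sqrt F\) is
fractionally subadditive in the sense of~\cite{feige}. Although \(F\) is
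NP-hard to compute, we obtain such shares with no loss by combining two lower
bounds, one suited to small sets and one to large sets. The shares remove the
weights and the machines from the problem.

\paragraph*{The tight randomized obstruction.}
Give each job a random length in \(\{b,\alpha b\}\) with mean one, and predict
\(b\). Every job then looks equally good to a nonpreemptive algorithm, while
the optimum pays the minimum of two lengths for each pair of jobs on a machine.
The single value \(b=1/\sqrt\alpha\) gives the lower bound
\((1+\sqrt\alpha)/2\). A continuous spread of predictions gives more, and the
best spread gives \(R(\alpha)\).

\paragraph*{From the bad example to the upper bound.}
The extremal distribution and the cost shares together produce an affine lower
bound on \(\opt\) that is within a factor \(R(\alpha)\) at any chosen vector of
processing times. Gradient ascent over the possible errors turns these bounds
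into one random plan that is good for all of them.

\paragraph*{Stopping a preemptive algorithm.}
Our adversary keeps every job alive as long as possible. At a chosen moment it
makes all unfinished jobs as short as possible. It picks the moment at which
the work invested in overdue jobs cancels out of the comparison with the
optimum. What remains is a difference of two squares, which has the right sign
for \(\alpha\le4\).

\subsection{Related work}

The closest work is that of Ayalon and Cohen~\cite{ac}. Besides the
deterministic bound \(\sqrt\alpha\), they find the exact ratio of list
scheduling by nominal Smith ratios. They show that a nominal optimum is
\(\sqrt\alpha\)-robust on identical machines by combining Smith-ratio layers
with a hybrid assignment. Our merging lemma develops the hybrid idea in a form
that needs no Smith order. It is a nonpreemptive counterpart of the time
sharing in~\cite{psk,lm}, applied to remaining weight in place of time. For two
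job sizes, a random order is known to have ratio \(O(\sqrt\alpha)\); see the
discussion in~\cite{dfl}.

Motwani, Phillips, and Torng~\cite{mpt} introduced the two kinds of adversary
that Section~\ref{sec:pmtn} adapts: one ends all jobs just after their current
progress, and the other uses exponential lengths. Purohit, Svitkina, and
Kumar~\cite{psk} initiated the study of untrusted predictions for this problem.
Recent work~\cite{bp,lcl} studies the trade-off between exact and arbitrary
predictions, whereas we fix the size of the error. Multiplicative distortion
was introduced for flow time by Azar, Leonardi, and Touitou~\cite{alt}.

Rules based on expected processing times have been compared with the
clairvoyant optimum for independent jobs~\cite{sss,ss}.
Corollary~\ref{cor:prophet} gives a comparison of this kind under arbitrary
correlations. Our proofs use the inner-product description of completion times
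of Cole et al.~\cite{cole}, the lower bound of Eastman, Even, and
Isaacs~\cite{eei}, and the regret approach to zero-sum games~\cite{fs,zink}.

\subsection{Organization}

Section~\ref{sec:det} sets up the notation and proves
Theorem~\ref{thm:sqrt}. Section~\ref{sec:rand} proves
Theorem~\ref{thm:rand}, and Section~\ref{sec:pmtn} proves
Theorem~\ref{thm:pmtn}. Appendix~\ref{app:extremal} constructs and verifies
the extremal distribution.

\section{Structural reductions and the deterministic bound}\label{sec:det}

\subsection{Common notation and reductions}

Put \(q=\sqrt\alpha\) and \(\beta=\alpha-1\). For a vector \(a\) and a job set
\(B\), write \(a(B)=\sum_{j\in B}a_j\). Let \(\mathcal P=\prod_j[\mu_j,\alpha\mu_j]\)
be the box of allowed processing times.

For a plan \(S\), let \(W_j(S)\) be the total weight of job \(j\) and the jobs
after it on its machine \(i\). The \emph{price} of \(j\) is
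\(x_j(S)=c_{ij}W_j(S)\), with \(c_{ij}=1\) on identical machines and on one
machine. Then
\[
  \cost_p(S)=\sum_jp_jx_j(S),\qquad \opt(p)=\min_S\cost_p(S),
\]
where only plans that respect the precedence constraints are allowed. The
expected cost of a random plan is linear in \(p\), and \(\opt\) is concave. As
in~\cite{ac}, it therefore suffices to check the robustness of a plan at the
vertices of \(\mathcal P\). At a vertex, a \emph{stretched set} \(B\) has
\(p_j=\alpha\mu_j\), and all other jobs have \(p_j=\mu_j\).

Given a positive \emph{reference vector} \(\bar p\), define
\[
  F(B)=\min_S\sum_{j\in B}\bar p_jx_j(S),\qquad\text{so that }F([n])=\opt(\bar p).
\]
For any \(p\), let \(B_t=\{j:p_j>t\bar p_j\}\). Since
\(p_j=\bar p_j\int_0^\infty\one[j\in B_t]\,dt\),
\begin{equation}\label{eq:layers}
  \opt(p)\ge\int_0^\infty F(B_t)\,dt .
\end{equation}

Norms and inner products of functions are taken in \(L^2(0,\infty)\). Represent
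a job of length \(\ell_j\) by \(v_j=w_j\one_{[0,\ell_j/w_j)}\). Then
\(\langle v_j,v_k\rangle=\min\{w_j\ell_k,w_k\ell_j\}\). Hence every order of a
set of jobs on one machine costs at least
\begin{equation}\label{eq:quad}
  \sum_{j<k}\langle v_j,v_k\rangle+\sum_j\|v_j\|^2
  =\frac12\Bigl\|\sum_jv_j\Bigr\|^2+\frac12\sum_j\|v_j\|^2,
\end{equation}
and Smith's order attains this value.

\subsection{The exact deterministic bound}

\begin{lemma}[Merging]\label{lem:merge}
In either model of Theorem~\ref{thm:sqrt}, for all plans \(S,T\) and all
\(0<\theta<1\), there is a plan \(M\) with
\[
  x_j(M)\le\min\Bigl\{\frac{x_j(S)}{1-\theta},\frac{x_j(T)}{\theta}\Bigr\}
  \qquad\text{for every }j .
\]
\end{lemma}

\begin{proof}
If the first term attains the minimum, give job \(j\) its machine in \(S\) and
the label \(L_j=W_j(S)/(1-\theta)\). Otherwise give it its machine in \(T\) and
the label \(L_j=W_j(T)/\theta\). Sequence each machine by nonincreasing label.

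In any plan, the jobs on a given machine with \(W_k\le u\) form a suffix of
total weight at most \(u\). So on each machine of \(M\), the jobs with label at
most \(L\) have total weight at most \((1-\theta)L+\theta L=L\). Thus
\(W_j(M)\le L_j\), which is the required bound.

On one machine, \(L_j=\min\{W_j(S)/(1-\theta),W_j(T)/\theta\}\). If \(j\) must
precede \(k\), then \(W_j>W_k\) in both plans, and so \(L_j>L_k\). Hence \(M\)
respects the precedence constraints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Take \(\bar p=\mu\), let \(S\) be optimal for \(\mu\), and scale the weights so
that \(F([n])=1\). Consider the vertex \(p\) with stretched set \(B\). Put
\[
  z=\sqrt{F(B)}\le1,\qquad y=\sum_{j\in B}\mu_jx_j(S).
\]
Merge \(S\) with a plan attaining \(F(B)\). The merged plan has nominal cost at
least one, so
\[
  1\le\frac{1-y}{1-\theta}+\frac{z^2}{\theta}\qquad(0<\theta<1).
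\]
The infimum of the right side is \((\sqrt{1-y}+z)^2\). Hence \(y\le2z-z^2\),
and
\[
  \cost_p(S)=1+\beta y\le1+\beta(2z-z^2).
\]
By \eqref{eq:layers}, \(\opt(p)\ge1+\beta z^2\). The upper bound now follows
from
\begin{equation}\label{eq:square}
  q(1+\beta z^2)-1-\beta(2z-z^2)=(q-1)\bigl(1-(q+1)z\bigr)^2\ge0 .
\end{equation}
Both models contain the unconstrained one-machine problem. There, no
deterministic nonpreemptive algorithm is better than
\(\sqrt\alpha\)-robust~\cite{ac}.
\end{proof}

\subsection{Polynomial-time schedules}

\begin{proposition}\label{prop:poly}
Without knowing \(\alpha\), one can compute in polynomial time a
\((2+\sqrt{3(\alpha-1)/2})\)-robust random plan on unrelated machines, and a
\((1+\sqrt\alpha)\)-robust plan on one machine with precedence constraints.
\end{proposition}

\begin{proof}
\emph{Unrelated machines.}
For finite \(c_{ij}\), let \(v_{ij}\) be the function
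\(w_j\one_{[0,c_{ij}\mu_j/w_j)}\), placed in the \(i\)th of \(m\) orthogonal
copies of \(L^2\). Following Skutella's convex programming
approach~\cite{sku}, choose a fractional assignment \((z_{ij})\) minimizing
\[
  H=\frac12\|V\|^2+\sum_{i,j}z_{ij}\|v_{ij}\|^2,
  \qquad V=\sum_{i,j}z_{ij}v_{ij}.
\]
This convex quadratic program can be solved exactly in polynomial
time~\cite{ktk}. Assign the jobs independently according to \(z\), and use the
nominal Smith order on each machine. Call the resulting plan \(S\).

Fix a vertex \(p\) with stretched set \(B\) and an optimal plan for it. Let
\(u_j=v_{ij}\), where \(i\) is the machine of \(j\) in that plan. Put
\[
  U_J=\sum_{j\in J}u_j,\qquad D_J=\sum_{j\in J}\|u_j\|^2,\qquad
  \Phi=\tfrac12\bigl(\|U_{[n]}\|^2+D_{[n]}\bigr).
\]
By \eqref{eq:quad}, \(\opt(p)\ge\Phi+\frac\beta2\|U_B\|^2+\frac\beta2D_B\).
Since \(D_{[n]}\le\|U_{[n]}\|^2\), the optimal value satisfies
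\(H\le\frac32\Phi\). In particular, \(\|V\|^2\le3\Phi\).

The expected nominal cost of \(S\) is at most \(H\). A job \(k\) that follows
\(j\) on machine \(i\) adds \(c_{ij}\mu_jw_k=\langle v_{ij},v_{ik}\rangle\) to
\(\mu_jx_j(S)\). Therefore
\[
  \E[\mu_jx_j(S)]\le\sum_iz_{ij}\bigl(\langle v_{ij},V\rangle+\|v_{ij}\|^2\bigr)
  \le\langle u_j,V\rangle+\|u_j\|^2,
\]
where the last step is first-order optimality of \(z\). Consequently
\[
  \E\cost_p(S)\le\tfrac32\Phi+\beta D_B+\beta\|U_B\|\sqrt{3\Phi}.
\]
The first two terms sum to at most \(2\,\opt(p)\). By the AM--GM inequality,
the third is at most \(\sqrt{3\beta/2}\,(\Phi+\frac\beta2\|U_B\|^2)\).

\emph{Precedence constraints.}
Compute a Sidney decomposition of the nominal instance, which takes polynomial
time~\cite{sidney,cm}. It partitions the jobs into blocks \(N_1,\dots,N_k\)
that can be scheduled in this order. The densities \(r_i=w(N_i)/\mu(N_i)\) are
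nonincreasing, and \(w(I)\le r_i\mu(I)\) for every \(I\subseteq N_i\) closed
under predecessors within \(N_i\). Schedule the blocks in order, each in any
feasible way.

Put \(J_i=N_1\cup\dots\cup N_i\) and \(r_{k+1}=0\). Fix a vertex \(p\) with
stretched set \(B\), and let \(z_i=\mu(B\cap J_i)/\mu(J_i)\). Our plan costs at
most
\[
  \sum_ir_i\mu(N_i)\,p(J_i)\le\sum_i(r_i-r_{i+1})\,\mu(J_i)^2(1+\beta z_i).
\]
Let \(w'_j=r_i\mu_j\) for \(j\in N_i\). In any feasible order, every prefix has
\(w\)-weight at most its \(w'\)-weight, and the totals are equal. So replacing
\(w\) by \(w'\) does not increase the cost. Applying \eqref{eq:quad} to each
\(J_i\) with weights \(\mu_j\) gives
\[
  \opt(p)\ge\frac12\sum_i(r_i-r_{i+1})\,\mu(J_i)^2(1+\beta z_i^2).
\]
Finally, \eqref{eq:square} rearranges to \(2(1+\beta z)\le(1+q)(1+\beta z^2)\).
\end{proof}

\section{Exact robustness with randomization}\label{sec:rand}

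From now on the machines are identical and there are no precedence constraints.
The case \(\alpha=1\) is immediate from the PTAS of~\cite{sw}, so we assume
\(\alpha>1\).

\subsection{The exact curve}

On \([0,\pi/2]\), the left side of \eqref{eq:omega} decreases to zero and the
right side increases from \(-2q\) to \(\pi q\). Hence \(\omega\) exists and is
unique. Moreover, \(1-\sin\omega\le\pi q/(1+\alpha)\), so \(\omega\to\pi/2\) as
\(\alpha\to\infty\). This gives \(R(\alpha)/\sqrt\alpha\to2/\pi\). We
abbreviate \(R=R(\alpha)\).

For \(b\in[1/\alpha,1]\), let \(\tau_b\) be the random variable with values in
\(\{b,\alpha b\}\) and mean one. The following lemma, proved in
Appendix~\ref{app:extremal}, drives both the lower and the upper bound.

\begin{lemma}[Extremal distribution]\label{lem:extremal}
There is a probability measure \(\nu\) on \([1/\alpha,1]\) with the following
property. Draw \(b\) from \(\nu\), let \(\tau=\tau_b\), and put
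\(g(t)=\Pr[\tau>t]\) and \(G(t)=\int_0^tg\). Then
\[
  \|g\|^2=\frac1R,\qquad
  \E\,G(\tau_b)\ge\frac1R\quad\text{for every fixed }b\in[1/\alpha,1].
\]
\end{lemma}

The function \(G\) is concave and \(0\le G\le\E\tau=1\). Also \(R\le\alpha\),
because \(g=1\) on \([0,1/\alpha)\).

\subsection{Random instances for the lower bound}

\begin{lemma}[Unit-mean instances]\label{lem:lower}
Let \((\mu,\tau)\) be a bounded random pair with \(0<\mu\le\tau\le\alpha\mu\)
and \(\E[\tau\mid\mu]=1\), and let \(h(t)=\Pr[\tau>t]\). For every \(m\), no
randomized nonpreemptive algorithm has robustness below \(1/\|h\|^2\). The same
holds for preemptive algorithms if
\begin{equation}\label{eq:nogain}
  \E[\min\{\tau,s\}\mid\mu]\ge\Pr[\tau\le s\mid\mu]\qquad\text{for all }s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Take \(n\) unit-weight jobs whose pairs \((\mu_j,p_j)\) are independent copies
of \((\mu,\tau)\). Two distinct jobs satisfy \(\E\min\{p_j,p_k\}=\|h\|^2\). A
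uniformly random assignment followed by Smith's rule shows that
\[
  \E\,\opt\le\frac{n^2\|h\|^2}{2m}+n .
\]

Fix a time \(t\) and a job \(j\). Condition on the predictions, the random bits
of the algorithm, and all \(p_k\) with \(k\ne j\).

For a nonpreemptive algorithm, this determines whether \(j\) starts by time
\(t\). Hence the expected number of jobs started by \(t\) equals the expected
sum of their lengths. This sum is at most \(m(t+K)\), where \(K\) is an upper
bound on \(\tau\).

For a preemptive algorithm, let \(s\) be the processing that \(j\) would
receive by time \(t\) if \(p_j=\alpha\mu_j\). The execution does not depend on
\(p_j\) until \(j\) completes. So \(j\) receives \(\min\{p_j,s\}\) by time
\(t\), and it is complete if and only if \(p_j\le s\). By \eqref{eq:nogain},
the expected number of completed jobs is at most the expected work done, which
is at most \(mt\).

In both cases, for \(n\ge mK\),
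\[
  \E\,\alg\ge\int_0^\infty\bigl(n-m(t+K)\bigr)^+dt=\frac{(n-mK)^2}{2m}.
\]
A \(\rho\)-robust algorithm satisfies \(\E\,\alg\le\rho\,\E\,\opt\). Letting
\(n\to\infty\) gives \(\rho\ge1/\|h\|^2\).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rand}]
Apply Lemma~\ref{lem:lower} to the pair \((b,\tau_b)\) from
Lemma~\ref{lem:extremal}.
\end{proof}

\subsection{The core upper-bound certificate}

Fix a reference vector \(\bar p\). Here \(F(B)\) is the optimal cost of
scheduling \(B\) alone, since the other jobs can be placed first. Put
\[
  v_j=w_j\one_{[0,\bar p_j/w_j)},\quad V_B=\sum_{j\in B}v_j,\quad V=V_{[n]},
  \quad Q=\frac{\|V\|^2}{2m},\quad D=\sum_j\|v_j\|^2 .
\]
Summing \eqref{eq:quad} over the machines and using convexity of the squared
norm gives the bound of Eastman, Even, and Isaacs:
\begin{equation}\label{eq:eei}
  F(B)\ge\frac{\|V_B\|^2}{2m}+\frac12\sum_{j\in B}\|v_j\|^2 .
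\end{equation}
In particular, \(Q+D/2\le\opt(\bar p)\). The next lemma allows any value
between these two, so that it can be used with an approximate optimum.

\begin{lemma}[Cost shares]\label{lem:shares}
Let \(Q+D/2\le\Phi\le\opt(\bar p)\), write \(\Phi=Q+\gamma D\), and put
\[
  \sigma_j=\frac1\Phi\Bigl(\frac{\langle v_j,V\rangle}{2m}+\gamma\|v_j\|^2\Bigr).
\]
Then \(\sigma\) is a probability vector, and \(F(B)\ge\Phi\,\sigma(B)^2\) for
every \(B\subseteq[n]\).
\end{lemma}

\begin{proof}
The shares are nonnegative and sum to one, and \(\gamma\ge1/2\). Fix \(B\) and
put
\[
  z=\frac{\langle V_B,V\rangle}{\|V\|^2},\qquad
  d=\frac1D\sum_{j\in B}\|v_j\|^2\in[0,1].
\]
By Cauchy--Schwarz, \(\|V_B\|^2/(2m)\ge Qz^2\). So \eqref{eq:eei} gives
\(F(B)\ge Qz^2+Dd/2\).

For a second bound, start from an optimal assignment of \(B\). Put each other
job on an independent uniformly random machine, and apply Smith's rule. A pair
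of jobs not contained in \(B\) shares a machine with probability \(1/m\). Hence
\[
  \Phi\le\opt(\bar p)\le F(B)+\frac{\|V\|^2-\|V_B\|^2}{2m}+(1-d)D,
\]
which gives \(F(B)\ge Qz^2+D(\gamma+d-1)\).

One of the two coefficients of \(D\) is at least \(\gamma d^2\). Indeed, if
\(\gamma d\le1/2\), then \(d/2\ge\gamma d^2\). Otherwise \(\gamma(1+d)>1\), so
\(\gamma(1-d^2)\ge1-d\), that is, \(\gamma+d-1\ge\gamma d^2\). By convexity of
the square,
\[
  F(B)\ge Qz^2+\gamma Dd^2
  \ge\Phi\Bigl(\frac{Qz+\gamma Dd}{\Phi}\Bigr)^2=\Phi\,\sigma(B)^2. \qedhere
\]
\end{proof}

Combining the lemma with \eqref{eq:layers}, we get, for every \(p\),
\begin{equation}\label{eq:master}
  \opt(p)\ge\Phi\int_0^\infty\sigma(B_t)^2\,dt .
\end{equation}
This already bounds the value of clairvoyance when the processing times are
random.

\begin{corollary}[Correlated processing times]\label{cor:prophet}
Let \(p\) be a nonnegative random vector, with arbitrary dependence and with
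finite positive means \(\bar p_j\). There is a mixture of the laws of the
variables \(p_j/\bar p_j\) such that, for independent samples \(\tau,\tau'\)
from it,
\[
  \E\,\opt(p)\ge\E\min\{\tau,\tau'\}\cdot\opt(\bar p).
\]
\end{corollary}

\begin{proof}
Take \(\Phi=\opt(\bar p)\) and use the mixture weights \(\sigma_j\). Then
\(\E[\sigma(B_t)^2]\ge(\E\sigma(B_t))^2=\Pr[\tau>t]^2\). Take expectations in
\eqref{eq:master}.
\end{proof}

An optimal plan for the means has expected cost \(\opt(\bar p)\). With
exponential marginals, for example, it is within a factor \(2\) of the expected
clairvoyant optimum, whatever the correlations. For adversarial errors we need
the following linearized form.

\begin{lemma}[Affine certificate]\label{lem:affine}
Let \(\bar p\in\mathcal P\), and take \(\Phi\) and \(\sigma\) as in
Lemma~\ref{lem:shares}. Put \(b_j=\mu_j/\bar p_j\), let \(\Lambda_j\) be the
affine function that agrees with \(G\) at \(b_j\) and \(\alpha b_j\), and define
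\[
  \ell(p)=\Phi\Bigl(2\sum_j\sigma_j\Lambda_j(p_j/\bar p_j)-\frac1R\Bigr).
\]
Then \(\ell(p)\le\opt(p)\) for all \(p\in\mathcal P\), and
\(\ell(\bar p)\ge\Phi/R\).
\end{lemma}

\begin{proof}
Substitute \(\sigma(B_t)^2\ge2g(t)\sigma(B_t)-g(t)^2\) in \eqref{eq:master} to
obtain
\[
  \opt(p)\ge\Phi\Bigl(2\sum_j\sigma_jG(p_j/\bar p_j)-\|g\|^2\Bigr).
\]
For \(p\in\mathcal P\), the argument \(p_j/\bar p_j\) lies in
\([b_j,\alpha b_j]\), where \(G\ge\Lambda_j\) by concavity. Since
\(\|g\|^2=1/R\), the first claim follows. For the second,
\(b_j\in[1/\alpha,1]\) and \(\Lambda_j(1)=\E\,G(\tau_{b_j})\ge1/R\) by
Lemma~\ref{lem:extremal}.
\end{proof}

\subsection{The randomized algorithm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rand}]
Fix \(0<\varepsilon\le1\). Parametrize \(\mathcal P\) by
\(p(\xi)_j=(1+\beta\xi_j)\mu_j\), where \(\xi\in[0,1]^n\). Start from
\(\xi^1=0\) and perform \(K\) rounds of the following steps.
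\begin{enumerate}
\item Set \(\bar p=p(\xi^k)\). Use the PTAS of~\cite{sw} to find a plan \(S_k\)
with \(\cost_{\bar p}(S_k)\le(1+\varepsilon)\opt(\bar p)\).
\item Set \(\Phi=\max\{Q+D/2,\ \cost_{\bar p}(S_k)/(1+\varepsilon)\}\), which
is at most \(\opt(\bar p)\). Let \(\ell_k\) be the certificate of
Lemma~\ref{lem:affine}, and define the affine function
\[
  \Delta_k(\xi)=\cost_{p(\xi)}(S_k)-(1+\varepsilon)R\,\ell_k(p(\xi)).
\]
\item Let \(\xi^{k+1}\) be the projection of \(\xi^k+\eta\nabla\Delta_k\) onto
\([0,1]^n\).
\end{enumerate}
The output is one of \(S_1,\dots,S_K\), chosen uniformly at random. The
parameters \(\eta\) and \(K\) are set below.

Lemma~\ref{lem:affine} gives \(\Delta_k(\xi^k)\le0\). Using \(0\le G\le1\) and
\(R\le\alpha\), we also have
\[
  \|\nabla\Delta_k\|_2\le\|\nabla\Delta_k\|_1
  \le\beta\cost_\mu(S_k)+2(1+\varepsilon)R\,\Phi
  \le6\alpha\,\opt(\bar p)\le\Gamma,
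\]
where \(\Gamma=6\alpha^2\cost_\mu(S_1)\le12\alpha^2\opt(\mu)\). Projection does
not increase distances to points of the cube. Hence, for every
\(\xi\in[0,1]^n\),
\[
  \|\xi^{k+1}-\xi\|_2^2\le\|\xi^k-\xi\|_2^2
  -2\eta\bigl(\Delta_k(\xi)-\Delta_k(\xi^k)\bigr)+\eta^2\Gamma^2 .
\]
Take \(K=\lceil144n\alpha^4/\varepsilon^2\rceil\) and
\(\eta=\sqrt{n/K}/\Gamma\). Summing over \(k\) gives
\[
  \frac1K\sum_k\Delta_k(\xi)\le\Gamma\sqrt{n/K}\le\varepsilon\,\opt(\mu).
\]
On \(\mathcal P\) we have \(\ell_k(p)\le\opt(p)\) and \(\opt(\mu)\le\opt(p)\).
Therefore
\[
  \frac1K\sum_k\cost_p(S_k)\le\bigl((1+\varepsilon)R+\varepsilon\bigr)\opt(p)
  \qquad\text{for all }p\in\mathcal P .
\]
Rescaling \(\varepsilon\) gives robustness \((1+\varepsilon)R\). The
distributions on the finite set of plans form a compact set, so letting
\(\varepsilon\to0\) yields an \(R\)-robust random plan.

It remains to bound the running time. The number of rounds is polynomial in
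\(n\) and \(\alpha\). Computing \(R\), \(G\), and \(\eta\) to relative or
additive precision \(\delta\), and rounding the iterates to that precision,
changes the last bound by at most
\(\delta\operatorname{poly}(n,\alpha,1/\varepsilon)\opt(\mu)\). So
inverse-polynomial precision suffices, and it is obtained by numerical
integration of the density in Appendix~\ref{app:extremal}.

This settles \(\alpha\le16n^2\). For larger \(\alpha\), the inequality
\(\omega+\cos\omega\le\pi/2\) gives \(R\ge\alpha/(2+\pi q/2)\ge q/4\ge n\). In
that case, run all jobs on one machine in order of nonincreasing weight. This
plan costs at most \(n\sum_jw_jp_j\le n\,\opt(p)\).
\end{proof}

\section{Beyond nonpreemptive scheduling}\label{sec:pmtn}

The upper bounds in Theorem~\ref{thm:pmtn} are already available. They are
\(\sqrt\alpha\) from Theorem~\ref{thm:sqrt}, \(R(\alpha)\) from
Theorem~\ref{thm:rand}, and \(2\) from the weighted round-robin algorithm
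of~\cite{bbem}. We prove the lower bounds.

\subsection{Deterministic algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:pmtn}, part 1]
An instance of distortion \(4\) is allowed for every larger \(\alpha\), so we
may assume \(1<\alpha=q^2\le4\). Fix \(m\) and a deterministic algorithm. All
asymptotic notation below refers to \(n\to\infty\).

\smallskip\noindent\emph{The instance.}
Take \(n\) jobs with \(w_j=\mu_j=1\), and simulate the algorithm with all
processing times equal to \(\alpha\). We may assume that it completes every
job. Each job then generates two events: it first receives one unit of
processing, and later it completes. List all events in chronological order,
breaking ties arbitrarily. At any point of the list, let \(X\) be the set of
jobs whose first event has appeared. Let \(Y\subseteq X\) be the set of jobs
whose second event has appeared.

Stop at the first event for which \(q|X|+(2+q)|Y|\ge2n\), and let \(T\) be its
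time. With \(x=|X|/n\) and \(y=|Y|/n\), we have
\begin{equation}\label{eq:line}
  qx+(2+q)y=2+O(1/n).
\end{equation}
Let \(e_j\) be the processing that job \(j\) has received by time \(T\), and set
\[
  p_j=\min\bigl\{\alpha,\max\{1,e_j+1/n\}\bigr\}.
\]
Either \(p_j>e_j\) or \(p_j=\alpha\). So on this instance the algorithm behaves
as in the simulation up to time \(T\). Put
\(e=\frac1n\sum_{j\in X\setminus Y}e_j\le\alpha\).

\smallskip\noindent\emph{The cost of the algorithm.}
At most \(mt\) units of work are done by time \(t\). Hence the \(k\)th job of
\(Y\) to finish does so at time at least \(\alpha k/m\). No job outside \(Y\)
finishes before \(T\), and by then the jobs of \(X\) have received
\(n(\alpha y+e)\) units. So each job of \(X\setminus Y\) finishes at time at
least \(n(\alpha y+e)/m\). The \(k\)th job outside \(X\) to finish does so at
time at least \((n(\alpha y+e)+k)/m\). Summing,
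\[
  \frac m{n^2}\,\alg\ge\frac{\alpha y^2}2+(1-y)(\alpha y+e)+\frac{(1-x)^2}2 .
\]

\smallskip\noindent\emph{The cost of the optimum.}
Order the jobs outside \(X\) first, then \(X\setminus Y\) in random order, and
then \(Y\). Assign the jobs to uniformly random machines. A job outside \(X\)
has length at most \(1+1/n\). A job in \(X\setminus Y\) has length at most
\(e_j+1/n\) and precedes at most \(n(x+y)/2\) jobs in expectation. Therefore
\[
  \frac m{n^2}\,\opt\le\frac{1-x^2}2+\frac{e(x+y)}2+\frac{\alpha y^2}2+O(1/n).
\]

\smallskip\noindent\emph{Combining the bounds.}
Put \(y_0=1/(1+q)\). Subtracting and completing the squares gives
\[
  \frac m{n^2}(\alg-q\,\opt)\ge
  \frac e2\bigl(2-qx-(2+q)y\bigr)
  +\frac{1+q}2\bigl((x-y_0)^2-q^2(y-y_0)^2\bigr)-O(1/n).
\]
The first term is \(O(1/n)\) in absolute value by \eqref{eq:line}. The same
equation gives
\[
  x-y_0=\frac{2+q}{q}\,(y_0-y)+O(1/n).
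\]
Since \(q\le2\), we have \((2+q)/q\ge q\), so the second term is at least
\(-O(1/n)\). Finally, \(\opt\ge n^2/(2m)\). Thus \(\alg/\opt\ge q-O(1/n)\).
\end{proof}

\subsection{Randomized algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:pmtn}, part 2]
Suppose first that \(1<\alpha\le2\). We check \eqref{eq:nogain} for the pair
\((b,\tau_b)\) of Lemma~\ref{lem:extremal}. The condition is trivial for
\(s<b\), and both sides equal one for \(s\ge\alpha b\). For \(b\le s<\alpha b\),
put \(\xi=\Pr[\tau_b=\alpha b]\). Since \(b+\xi\beta b=1\) and \(\beta b\le1\),
\[
  \E\min\{\tau_b,s\}\ge b\ge1-\xi=\Pr[\tau_b\le s].
\]
Lemma~\ref{lem:lower} now gives the lower bound \(R(\alpha)\).

For large \(\alpha\), use the constant prediction \(b=(\ln\alpha)/\alpha\). Put
\(a=\alpha b-1>b\), and let \(\tau\in[b,\alpha b]\) have tail
\[
  h(t)=\begin{cases}
    1,&0\le t<b,\\
    (1-b)\exp\bigl(b-\min\{t,a\}\bigr),&b\le t<a+1,\\
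    0,&t\ge a+1 .
  \end{cases}
\]
Then \(\int_0^sh=1-h(s)\) for \(b\le s\le a\), and \(\int_0^{a+1}h=1\). Hence
\(\E\tau=1\) and \eqref{eq:nogain} holds. Moreover,
\[
  \|h\|^2=\frac{1+b^2}2+\frac{(1-b)^2}2\exp\bigl(-2(a-b)\bigr)
  =\frac12+O\Bigl(\frac{\ln^2\alpha}{\alpha^2}\Bigr).
\]
Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\section{Conclusion}

We determined the best guarantees that distorted predictions allow for weighted
completion time in several models. On any number of identical machines,
randomization lowers the optimal nonpreemptive ratio from \(\sqrt\alpha\) to
\(R(\alpha)\sim(2/\pi)\sqrt\alpha\). Preemption lowers the optimal
deterministic ratio to \(\min\{\sqrt\alpha,2\}\) and no further. Unrelated
machines and single-machine precedence constraints leave the deterministic
nonpreemptive ratio unchanged.

Two questions remain open. The first is the exact randomized preemptive ratio
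for \(\alpha>2\). The second is the exact randomized nonpreemptive ratio in the
two models of Theorem~\ref{thm:sqrt}, which our results place between
\(R(\alpha)\) and \(\sqrt\alpha\).

\section*{Declaration of AI Assistance}
This paper, including its proofs, was produced by an AI system. No proof relies
on the numerical values in Table~\ref{tab:values}.

\appendix
\section{The extremal distribution}\label{app:extremal}

This appendix proves Lemma~\ref{lem:extremal}.

\subsection{Parameters}

For \(0\le\varphi\le\pi/2\), put
\[
  P=\cos\varphi+q\sin\varphi,\qquad N=q\cos\varphi+\sin\varphi,\qquad
  b(\varphi)=\frac N{qP}.
\]
Then \(b'=-\beta/(qP^2)\), so \(b\) decreases from \(1\) to \(1/\alpha\). The
identity \(N+\beta\sin\varphi=qP\) shows that \(\tau_{b(\varphi)}\) takes its
short value \(b\) with probability \(q\cos\varphi/N\) and its long value
\(\alpha b\) with probability \(\sin\varphi/N\).

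Let \(\varphi_1=\pi/4-\omega/2\) and \(\varphi_2=\pi/4+\omega/2\). By
\eqref{eq:omega}, we may define \(C\) by either expression in
\begin{equation}\label{eq:C}
  \frac1C=(1+\alpha)\sin\omega+2q\omega=1+\alpha+2q\cos\omega .
\end{equation}
Put \(c=1-\beta C\cos^2\varphi_1=1-\beta C\sin^2\varphi_2\). Averaging the two
expressions in \eqref{eq:C} and using \(\cos^2\varphi_1=(1+\sin\omega)/2\)
gives
\[
  c=C\bigl(1+\sin\omega+q(\omega+\cos\omega)\bigr)=\frac1R .
\]

Let \(\nu\) be the law of \(b(\varphi)\) when \(\varphi\) has density \(2CPN\)
on \([\varphi_1,\varphi_2]\). The long and short outcomes then have densities
\(2CP\sin\varphi\) and \(2CqP\cos\varphi\). Their total masses are
\[
  H=C(\sin\omega+q\omega)\qquad\text{and}\qquad C(\alpha\sin\omega+q\omega).
\]
These sum to one by \eqref{eq:C}, so \(\nu\) is a probability measure. Next,
\(P^2=\frac{1+\alpha}2-\frac\beta2\cos2\varphi+q\sin2\varphi\). Together with
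\eqref{eq:C}, this yields
\begin{equation}\label{eq:ends}
  CP(\varphi_1)^2=H,\qquad CP(\varphi_2)^2=1-H .
\end{equation}

\subsection{A differential inequality}

Write \(A(\varphi)=g(b(\varphi))\) and \(B(\varphi)=g(\alpha b(\varphi))\).
Both are continuous, and \(A\ge B\). Short values lie below one and long values
lie above one. Hence \((A,B)=(H,0)\) on \([0,\varphi_1]\) and \((A,B)=(1,H)\)
on \([\varphi_2,\pi/2]\). In between,
\[
  A'=2CqP\cos\varphi,\qquad B'=2CP\sin\varphi .
\]
Thus \((A-B)'=2CPP'\), and \eqref{eq:ends} gives \(A-B=CP^2\) on
\([\varphi_1,\varphi_2]\).

Put \(G_-=G(b(\varphi))-c\) and \(G_+=G(\alpha b(\varphi))-c\), and define
\[
  \Psi(\varphi)=N\cdot\bigl(\E\,G(\tau_{b(\varphi)})-c\bigr)
  =qG_-\cos\varphi+G_+\sin\varphi .
\]
We will show that \(\Psi\) vanishes on \([\varphi_1,\varphi_2]\) and is
nonnegative elsewhere. Since \(G_-'=-\beta A/(qP^2)\) and
\(G_+'=-q\beta B/P^2\),
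\[
  \Psi'=-qG_-\sin\varphi+G_+\cos\varphi-\beta Z,\qquad
  Z:=\frac{A\cos\varphi+qB\sin\varphi}{P^2}.
\]
In particular, \(\Psi\) is continuously differentiable. Differentiate again and
use
\[
  (A\sin\varphi-qB\cos\varphi)P+(A\cos\varphi+qB\sin\varphi)P'=q(A-B).
\]
Away from \(\varphi_1\) and \(\varphi_2\), this gives
\begin{equation}\label{eq:ode}
  \Psi''+\Psi=\frac\beta{P^3}
  \Bigl(2q(A-B)-P\,(A'\cos\varphi+qB'\sin\varphi)\Bigr).
\end{equation}
On \((\varphi_1,\varphi_2)\), both terms in the bracket equal \(2CqP^2\), so
the right side is zero. Outside this interval, \(A'=B'=0\), so the right side
is nonnegative.

\subsection{Boundary values and signs}

By \eqref{eq:ode}, \(\Psi=a_1\sin\varphi+a_2\cos\varphi\) on
\([\varphi_1,\varphi_2]\) for two constants \(a_1,a_2\). At every point of this
interval,
\begin{align*}
  a_1&=\Psi\sin\varphi+\Psi'\cos\varphi=G_+-\beta Z\cos\varphi,\\
  a_2&=\Psi\cos\varphi-\Psi'\sin\varphi=qG_-+\beta Z\sin\varphi .
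\end{align*}

Evaluate \(a_1\) at \(\varphi_1\). The point \(\alpha b(\varphi_1)\) is the top
of the support of \(\tau\), so \(G_+=\E\tau-c=1-c\). By \eqref{eq:ends},
\(Z=C\cos\varphi_1\). Hence
\[
  a_1=1-c-\beta C\cos^2\varphi_1=0 .
\]

Evaluate \(a_2\) at \(\varphi_2\). The point \(b(\varphi_2)\) is the bottom of
the support, so \(qG_-=N/P-qc\). By \eqref{eq:ends},
\(Z=1/P-qC\sin\varphi_2\). Using \(N+\beta\sin\varphi=qP\), we obtain
\[
  a_2=q\bigl(1-c-\beta C\sin^2\varphi_2\bigr)=0 .
\]

Thus \(\Psi\) and \(\Psi'\) vanish on \([\varphi_1,\varphi_2]\). Let \(f\ge0\)
denote the right side of \eqref{eq:ode}. For \(\varphi_2\le\varphi\le\pi/2\),
variation of constants gives
\[
  \Psi(\varphi)=\int_{\varphi_2}^\varphi\sin(\varphi-\psi)f(\psi)\,d\psi\ge0 .
\]
Likewise,
\(\Psi(\varphi)=\int_\varphi^{\varphi_1}\sin(\psi-\varphi)f(\psi)\,d\psi\ge0\)
for \(0\le\varphi\le\varphi_1\).

We conclude that \(\E\,G(\tau_b)\ge c\) for every \(b\in[1/\alpha,1]\), with
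equality on the support of \(\nu\). Averaging over \(\nu\) gives
\[
  \|g\|^2=\int_0^\infty g(t)\Pr[\tau>t]\,dt=\E\,G(\tau)=c=\frac1R,
\]
which completes the proof of Lemma~\ref{lem:extremal}.\qed

\end{document}
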